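\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PW}{\mathrm{PW}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\scshape A short proof of Plancherel equidistribution for Maass cusp forms on $\GL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
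\maketitle

\begin{abstract}
We give a short proof of the theorem of Buttcane and Zhou that the Satake parameters at $p$ of Hecke-Maass cusp forms for $\SL_3(\Z)$ follow the $p$-adic Plancherel measure. It combines Bessel's inequality with a cuspidal kernel of Lindenstrauss-Venkatesh type, and uses no Eisenstein series, $L$-functions, Kloosterman sums or orbital integrals.
\end{abstract}

\section{Introduction}

A Hecke-Maass cusp form $F$ for $\SL_3(\Z)$ has a spectral parameter at infinity and a Satake parameter at each prime $p$. When the former grows, the latter becomes equidistributed for the Plancherel measure of $\PGL_3(\Q_p)$. Two routes to this fact are known. Matz-Templier in \cite{MT} use Arthur's trace formula with its fine geometric expansion. Finis-Matz in \cite{FM} avoid the fine geometric expansion, and Finis-Lapid in \cite{FL} also avoid the fine spectral expansion, but both still need Arthur's truncation and estimates for the whole geometric side. Buttcane-Zhou in \cite{BZ} use the Kuznetsov formula on $\GL_3$, and remove the weight $L(1,F,\Ad)^{-1}$ by means of the holomorphy of the adjoint $L$-function.

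In this paper, we prove the main theorem of \cite{BZ} from the standard theory of the spherical transform and of Siegel sets. The trace formulae are replaced by Bessel's inequality
$$\sum_F |\hat f(F)|^2\,|F(x)|^2\le \sum_{\gamma}(f*f^*)(x^{-1}\gamma x),$$
which we use twice. For an $f$ of very small support and with no Hecke operator, it bounds the total mass of the family from above. For an $f$ whose kernel is cuspidal it is an equality, which we evaluate at one generic point $x$ at a time. Fatou's lemma then bounds the distribution of the Satake parameters from below. The two bounds have the same total mass, and equidistribution follows. In particular, nothing involving a Hecke operator is ever estimated uniformly in $x$.

We obtain \cite[Theorem 1.1]{BZ} in full. That theorem asserts no rate of convergence and our proof gives none. For power-saving error terms one still needs \cite[Theorem 3.1]{BZ} or \cite{MT}, \cite{FM}, \cite{FL}.

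\subsection{Equidistribution and Weyl's law}

On $\GL_2$, Plancherel equidistribution is due to Sarnak in \cite{Sar}, Conrey-Duke-Farmer in \cite{CDF} and Serre in \cite{Ser}. On $\GL_3$ with the weight $L(1,F,\Ad)^{-1}$, the limit is the Sato-Tate measure instead (see \cite{BBR}, \cite{Zho}). Compact quotients are treated without the trace formula by Ramacher-Wakatsuki in \cite{RW}.

The work closest to ours is the proof of Weyl's law by Lindenstrauss-Venkatesh in \cite{LV}, which builds on Miller's use of the pre-trace formula in \cite{Mil}. We take from \cite{LV} the central idea that a test function coupling the places $\infty$ and $p$ can have a cuspidal kernel. We also take from there the use of polynomial approximation to make up for the zeros of its transform, and the plan of matching a lower bound with an upper bound. The upper bound in \cite{LV} is Donnelly's theorem \cite{Don} on Laplace eigenvalues, which is too coarse for the windows of size $T^{1-\varepsilon}$ in \cite{BZ}. What we add is an elementary sharp upper bound in such windows (Theorem \ref{thm:upper}), and a pointwise version of the lower bound that carries an arbitrary positive function of the Satake parameter (Theorem \ref{thm:lower}). No result of \cite{BZ}, \cite{LV} or \cite{Don} is assumed.

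\subsection{Hecke-Maass cusp forms on \texorpdfstring{$\GL_3$}{GL3}}

Let $X=\SL_3(\Z)\backslash\SL_3(\R)/\SO(3)$. Throughout, $F$ runs over the Hecke-Maass cusp forms on $X$, taken up to scalars and of $L^2$-norm one. They form an orthonormal basis of the cuspidal subspace of $L^2(X)$, and they decay rapidly together with their derivatives. Define
$$\fa=\{H\in\R^3: H_1+H_2+H_3=0\},\qquad \mathsf T=\{\alpha\in(\C^\times)^3:\alpha_1\alpha_2\alpha_3=1\},$$
and let $\mathsf T_0\subset\mathsf T$ be given by $|\alpha_1|=|\alpha_2|=|\alpha_3|=1$. We identify $\fa$ with its dual by the standard bilinear form $\langle\cdot,\cdot\rangle$. The Weyl group $W\cong \mathrm S_3$ permutes coordinates.

Fix a prime $p$. Let $\lambda_F\in\fa_\C/W$ be the Langlands parameter of $F$ (called $\mu$ in \cite{BZ}) and $\alpha_F\in\mathsf T/W$ its Satake parameter at $p$. By unitarity they lie in the sets
$$\Lambda=\{\lambda\in\fa_\C: -\bar\lambda\in W\lambda,\ |\Re\lambda_j|\le1\},\qquad
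\mathsf D=\{\alpha\in\mathsf T:\bar\alpha^{-1}\in W\alpha,\ p^{-1}\le|\alpha_j|\le p\}$$
respectively. The set $\mathsf D$ is compact and contains $p^\lambda:=(p^{\lambda_1},p^{\lambda_2},p^{\lambda_3})$ for all $\lambda\in\Lambda$. The Laplace eigenvalue of $F$ is $\mathcal O(1+|\lambda_F|^2)$.

\subsection{The test functions and the main theorem}

For $\lambda\in\fa_\C$ put $\nu_j=(\lambda_j-\lambda_{j+1})/3$, with indices modulo $3$. Fix $\lambda_0\in i\fa$, $A\ge0$ and $0<\varepsilon<1$. As in \cite{BZ}, for $T>1$ let
$$\psi(\lambda)=\exp\bigl(3(\nu_1^2+\nu_2^2+\nu_3^2)\bigr)=e^{\langle\lambda,\lambda\rangle},\qquad
P(\lambda)=\prod_{0\le n\le A}\prod_{j=1}^3\frac{\nu_j^2-\frac19(1+2n)^2}{T^2},$$
and
\begin{equation}\label{eq:hT}
h_T=g_T^2,\qquad g_T(\lambda)=P(\lambda)\sum_{w\in W}\psi\Bigl(\frac{w\lambda-T\lambda_0}{T^{1-\varepsilon}}\Bigr).
\end{equation}
In \cite{BZ} it is also assumed that $\lambda_0$ avoids the chamber walls, that $A$ is large and that $\varepsilon$ is small. We do not need these conditions.

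\begin{theorem}\label{thm:main}
Let $h_T$ be as in \eqref{eq:hT}, and let $\mu_p$ be the $p$-adic Plancherel measure \eqref{eq:mup}. Every continuous function $\phi$ on $\mathsf T/W$ satisfies
$$\lim_{T\to\infty}\frac{\sum_F\phi(\alpha_F)\,h_T(\lambda_F)}{\sum_F h_T(\lambda_F)}=\int_{\mathsf T_0/W}\phi\;d\mu_p .$$
\end{theorem}

\section{Spherical transform and Plancherel measure}

Let
$$G=\PGL_3(\R)\times\PGL_3(\Q_p),\qquad K=\SO(3)\times\PGL_3(\Z_p),\qquad \Gamma=\PGL_3(\Z[1/p]),$$
where we identify $\PGL_3(\R)=\SL_3(\R)$ and $\PGL_3(\Z)=\SL_3(\Z)$. Embedded diagonally, $\Gamma$ is discrete in $G$, and $X=\Gamma\backslash G/K$. We fix a Haar measure on $\SL_3(\R)$ and give compact groups mass one. This defines a measure on $X$, of finite total mass $V$.

The facts in Sections \ref{sec:transform} and \ref{sec:plancherel} are classical. See \cite[Chapter IV]{Hel} and \cite{GV} for the real place, and \cite[Section 4]{Car} and \cite{Mac} for the place $p$.

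\subsection{Spherical transform}\label{sec:transform}

For $(\lambda,\alpha)\in\fa_\C\times\mathsf T$ and a diagonal element $a\in G$, put
$$\chi_{\lambda,\alpha}(a)=\prod_{j=1}^3|a_{j,\infty}|^{-\lambda_j}\alpha_j^{\ord_p a_{j,p}},\qquad I_{\lambda,\alpha}(nak)=|a_1/a_3|\,\chi_{\lambda,\alpha}(a).$$
Here $n$ is upper unitriangular, $k\in K$, and $|a_1/a_3|$ is the product of the real and $p$-adic absolute values. The spherical transform of $f\in\mathcal H:=C_c^\infty(K\backslash G/K)$ is $\hat f(\lambda,\alpha)=\int_G f(g)I_{\lambda,\alpha}(g)\,dg$. We have
\begin{equation}\label{eq:eigen}
\int_G f(g)F(xg)\,dg=\hat f(\lambda_F,\alpha_F)F(x).
\end{equation}
(The opposite sign convention for $\lambda_F$ merely replaces $\lambda_0$ by $-\lambda_0$ in Theorem \ref{thm:main}.) If $f^*(g)=\overline{f(g^{-1})}$, then $f*f^*$ has transform $|\hat f|^2$ on $i\fa\times\mathsf T_0$.

A Paley-Wiener function is a function $u(\lambda)=\int_\fa\xi(H)e^{\langle\lambda,H\rangle}dH$ with $\xi\in C_c^\infty(\fa)$. We write $u\in\PW_\delta$ if $\xi$ is $W$-invariant and supported in $|H|\le\delta$. By the theorems of Gangolli-Helgason and Satake, $f\mapsto\hat f$ is a bijection from $\mathcal H$ onto the space of finite sums $\sum_i u_i(\lambda)q_i(\alpha)$, with $W$-invariant Paley-Wiener functions $u_i$ and $W$-invariant Laurent polynomials $q_i$. If every $u_i$ is in $\PW_\delta$, then $f(g)=0$ unless $g_\infty$ lies in the ball
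$$\mathcal B_\delta=\{k_1e^Hk_2: k_1,k_2\in\SO(3),\ H\in\fa,\ |H|\le\delta\}.$$
In particular, $u\in\PW_\delta$ is itself the transform of a function $f_u$ supported in $\mathcal B_\delta\times\PGL_3(\Z_p)$.

Let $MN\subset G$ be the block upper triangular subgroup of type $(1,2)$ or $(2,1)$. Its Levi factor $M\cong\GL_2(\R)\times\GL_2(\Q_p)$ has its own spherical transform. This is again a bijection onto the space described above, with $W$ replaced by the Weyl group $W_M\cong\mathrm S_2$. Let $\Delta(m)$ be the modulus of conjugation by $m\in M$ on $N$. For suitable Haar measures, the function
\begin{equation}\label{eq:descent}
f_M(m)=\Delta(m)^{-1/2}\int_N f(nm)\,dn
\end{equation}
on $M$ has the same transform as $f$.

\subsection{Plancherel measure}\label{sec:plancherel}

Let $d\alpha$ be the Haar probability measure on $\mathsf T_0$. The $p$-adic Plancherel measure is the probability measure
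\begin{equation}\label{eq:mup}
d\mu_p=\frac{(1+p^{-1})(1+p^{-1}+p^{-2})}{6}\prod_{i\ne j}\frac{1-\alpha_i/\alpha_j}{1-p^{-1}\alpha_i/\alpha_j}\,d\alpha,
\end{equation}
viewed on $\mathsf T_0$ or on $\mathsf T_0/W$. The real Plancherel density on $i\fa$ is
$$\spec(\lambda)=c\prod_{i<j}|\lambda_i-\lambda_j|\tanh\bigl(\tfrac\pi2|\lambda_i-\lambda_j|\bigr),$$
where $c>0$ depends on the Haar measure. The spherical function $\int_K I_{\lambda,\alpha}(kg)\,dk$ is the product $\omega_\lambda(g_\infty)\omega_\alpha(g_p)$ of two local integrals. For $(\lambda,\alpha)\in i\fa\times\mathsf T_0$ both are bounded by $1$ and equal to $1$ at the identity. The inversion formula of Harish-Chandra and Macdonald reads
\begin{equation}\label{eq:inversion}
f(g)=\int_{i\fa}\int_{\mathsf T_0}\hat f(\lambda,\alpha)\,\overline{\omega_\lambda(g_\infty)\omega_\alpha(g_p)}\;d\mu_p(\alpha)\spec(\lambda)\,d\lambda .
\end{equation}
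We write $\|u\|^2=\int_{i\fa}|u(\lambda)|^2\spec(\lambda)\,d\lambda$. Thus $\|u\|^2=(f_u*f_u^*)(1)=\int_G|f_u|^2$.

\subsection{Decay of spherical functions}

Precise bounds for $\omega_\lambda$ can be found in \cite{DKV}, \cite{BP} and \cite{MT}. For us the Riemann-Lebesgue lemma is enough.

\begin{lemma}\label{lem:decay}
Fix $g\in\SL_3(\R)$ outside $\SO(3)$. If $u_T\in\PW_{\delta_T}$ and $\delta_T\to0$ as $T\to\infty$, then
$$\int_{i\fa}|u_T(\lambda)|^2\,|\omega_\lambda(g)|\spec(\lambda)\,d\lambda=o(\|u_T\|^2).$$
\end{lemma}

\begin{proof}
On $i\fa$ we have $|u_T|^2\le(\int_G|f_{u_T}|)^2\le\vol(\mathcal B_{\delta_T})\|u_T\|^2$. So every bounded set of $\lambda$ contributes $o(\|u_T\|^2)$, and it suffices to show that $\omega_\lambda(g)\to0$ as $\lambda\to\infty$ in $i\fa$.

For $k\in\SO(3)$ with rows $r_1,r_2,r_3$, write $kg=n\diag(a_1,a_2,a_3)k'$ in Iwasawa form, with $a_j>0$ and $a_1a_2a_3=1$. Then
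$$\omega_\lambda(g)=\int_{\SO(3)}a_1^{\lambda_2-\lambda_1}a_3^{\lambda_2-\lambda_3}\,\frac{a_1}{a_3}\,dk,\qquad
a_1^{-2}=r_1S^{-1}r_1^{\top},\qquad a_3^2=r_3Sr_3^{\top},$$
where $S=gg^{\top}$ is not scalar. Rotating $r_1,r_2$ in their plane fixes $a_3$ and changes $a_1^{-2}$ at the rate $2r_1S^{-1}r_2^{\top}$. Rotating $r_3,r_2$ fixes $a_1$ and changes $a_3^2$ at the rate $2r_3Sr_2^{\top}$. Both rates are nonzero analytic functions on the connected group $\SO(3)$. Hence $k\mapsto(\log a_1,\log a_3)$ is a submersion almost everywhere, and it carries $(a_1/a_3)\,dk$ to a measure on $\R^2$ with an integrable density. The Fourier transform of this density is $\omega_\lambda(g)$, which therefore tends to zero.
\end{proof}

\section{The proof of the main theorem}

We deduce Theorem \ref{thm:main} from the following lower and upper bounds, whose proofs occupy the rest of the paper.

\begin{theorem}\label{thm:lower}
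Let $u_T\in\PW_{\delta_T}$ be nonzero, with $\delta_T\to0$ as $T\to\infty$. For every continuous $\phi>0$ on $\mathsf D/W$, we have
$$\liminf_{T\to\infty}\frac1{\|u_T\|^2}\sum_F\phi(\alpha_F)|u_T(\lambda_F)|^2\ge V\int\phi\;d\mu_p .$$
\end{theorem}

\begin{theorem}\label{thm:upper}
There is a bounded function $V(\delta)$ on $(0,1]$, tending to $V$ as $\delta\to0$, such that
$$\sum_{|\lambda_F|\le Y}|u(\lambda_F)|^2\le\Bigl(V(\delta)+\mathcal O\bigl(Y^{-2}+\delta\log^2Y\bigr)\Bigr)\|u\|^2$$
uniformly for $0<\delta\le1$, $u\in\PW_\delta$ and $Y$ larger than an absolute constant.
\end{theorem}

The Gaussian $g_T$ is not a Paley-Wiener function, but it is very close to one.

\begin{lemma}\label{lem:approx}
Let $\delta_T=T^{-(1-\varepsilon)/2}$. There is $u_T\in\PW_{\delta_T}$ such that, for $\lambda\in\Lambda$ and every $B>0$,
$$0\le h_T(\lambda)\ll_B(1+|\lambda|/T)^{-B},\qquad h_T(\lambda)-|u_T(\lambda)|^2\ll_B T^{-B}(1+|\lambda|)^{-B}.$$
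Moreover $\|u_T\|^2\gg T^{-12(A+1)}$ for large $T$.
\end{lemma}

\begin{proof}
Put $L=T^{1-\varepsilon}$. The function $g_T$ is $W$-invariant and satisfies $\overline{g_T(\lambda)}=g_T(-\bar\lambda)$, so it is real on $\Lambda$. For $\lambda\in\Lambda$ and $z=(w\lambda-T\lambda_0)/L$ we have $\psi(z)\ll e^{-|z|^2}$ and $1+|\lambda|/T\ll1+|z|$, while $P(\lambda)\ll(1+|\lambda|/T)^{6(A+1)}$. This gives the first claim.

Next, $g_T(\lambda)=\int_\fa\xi(H)e^{\langle\lambda,H\rangle}dH$ for the $W$-invariant function
$$\xi(H)=\frac{L^2}{4\pi}\,P(-\partial_H)\sum_{w\in W}e^{-L^2|H|^2/4-T\langle w\lambda_0,H\rangle}.$$
Each derivative of $\xi$ is bounded by a power of $T$ times $e^{-L^2|H|^2/8}$. Fix a smooth radial function $\theta$ on $\fa$, supported in $|H|\le1$ and equal to $1$ on $|H|\le1/2$. Let $u_T\in\PW_{\delta_T}$ correspond to $\theta(H/\delta_T)\xi(H)$. For $|H|\ge\delta_T/2$ we have $L^2|H|^2/8\ge L/64+|H|^2/16$. Hence each derivative of $(1-\theta(H/\delta_T))\xi(H)$ is $\mathcal O_B(T^{-B}e^{-|H|^2/16})$. Integration by parts gives $g_T-u_T\ll_B T^{-B}(1+|\lambda|)^{-B}$ on $\Lambda$. As $g_T$ is real and bounded there, the second claim follows.

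Finally, on $i\fa$ we have $\psi>0$ and $|P|\ge(9T^2)^{-3(A+1)}$. So $h_T\gg T^{-12(A+1)}$ on the unit ball about $T\lambda_0$, over which $\spec$ has integral $\gg1$. The last claim now follows from the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $v\in\PW_1$ with $|v|\ge1$ on the unit ball of $\fa_\C$. Applying Theorem \ref{thm:upper} to $v(\lambda/Y)\in\PW_{1/Y}$ gives
$$\#\{F:|\lambda_F|\le Y\}\ll Y^5.$$
With $u_T$ from Lemma \ref{lem:approx} and $B$ large, it follows that
$$\sum_F\bigl|h_T(\lambda_F)-|u_T(\lambda_F)|^2\bigr|+\sum_{|\lambda_F|>T^2}h_T(\lambda_F)=o(\|u_T\|^2).$$
Define
$$\mathcal S_T(\phi)=\frac1{V\|u_T\|^2}\sum_F\phi(\alpha_F)h_T(\lambda_F).$$
Theorem \ref{thm:upper} with $Y=T^2$ gives $\limsup\mathcal S_T(1)\le1$. If $\phi$ is continuous and $0<\phi<1$ on $\mathsf D$, Theorem \ref{thm:lower} gives
$$\liminf_{T\to\infty}\mathcal S_T(\phi)\ge\int\phi\;d\mu_p,\qquad \liminf_{T\to\infty}\mathcal S_T(1-\phi)\ge1-\int\phi\;d\mu_p.$$
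Since $\mathcal S_T(\phi)+\mathcal S_T(1-\phi)=\mathcal S_T(1)$, we conclude that $\mathcal S_T(\phi)\to\int\phi\,d\mu_p$. By linearity and the compactness of $\mathsf D$, this holds for every continuous $\phi$, including $\phi=1$. The quotient in Theorem \ref{thm:main} is $\mathcal S_T(\phi)/\mathcal S_T(1)$.
\end{proof}

\section{The pre-trace formula}

For $\alpha,\beta\in\mathsf T$ define the resultant
$$R(\alpha,\beta)=\prod_{i=1}^3\prod_{j=1}^3(\alpha_i/\beta_j-1).$$
The case of equality below is the construction of \cite{LV}, made explicit for $\GL_3$. It is motivated by the fact that $\alpha$ and $p^\lambda$ have a common entry for every Eisenstein series, but the proof does not use this.

\begin{proposition}\label{prop:pretrace}
For $f\in\mathcal H$ and $x\in G$, we have
$$\sum_F|\hat f(\lambda_F,\alpha_F)|^2\,|F(x)|^2\le\sum_{\gamma\in\Gamma}(f*f^*)(x^{-1}\gamma x).$$
Equality holds if $\hat f(\lambda,\alpha)=R(\alpha,p^\lambda)\hat f_1(\lambda,\alpha)$ for some $f_1\in\mathcal H$.
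\end{proposition}

\begin{proof}
The function $\mathcal K(y)=\sum_{\gamma\in\Gamma}f(x^{-1}\gamma y)$ is continuous and compactly supported on $X$. By unfolding and \eqref{eq:eigen},
$$\int_X\mathcal K(y)F(y)\,dy=\hat f(\lambda_F,\alpha_F)F(x),\qquad \int_X|\mathcal K(y)|^2dy=\sum_{\gamma\in\Gamma}(f*f^*)(x^{-1}\gamma x).$$
So the first claim is Bessel's inequality. The second is Parseval's identity, once we show that $\mathcal K$ is cuspidal.

Let $MN$ be of type $(1,2)$ or $(2,1)$, and put $j=1$ or $j=3$ accordingly. Let $t\in\Gamma$ be the diagonal matrix with $p$ in the $j$-th place and $1$ elsewhere. It is central in $M$. We have $\chi_{\lambda,\alpha}(t)=\alpha_jp^{-\lambda_j}$, and $\Delta(t)=1$ because $|p|_\infty|p|_p=1$.

One of the nine factors of $R(\alpha,p^\lambda)$ is $\chi_{\lambda,\alpha}(t)-1$. The product of the other eight is a Laurent polynomial in $\alpha$ and $p^\lambda$, which is $W_M$-invariant in each of the two variables. Hence $\hat f=(\chi_{\lambda,\alpha}(t)-1)\hat f_2$, where $\hat f_2$ is the spherical transform of a compactly supported function $f_2$ on $M$. By injectivity of that transform, the function \eqref{eq:descent} is $f_M(m)=f_2(t^{-1}m)-f_2(m)$. Telescoping gives
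\begin{equation}\label{eq:telescope}
\sum_{r\in\Z}f_M(t^rm)=0\qquad\text{for all }m\in M.
\end{equation}

Put $\Gamma_N=\Gamma\cap N$. This group is cocompact in $N$ and normalized by $t$. The constant term of $\mathcal K$ along $N$ unfolds, with absolute convergence, to
$$\int_{\Gamma_N\backslash N}\mathcal K(ny)\,dn=\sum_{\gamma\in\Gamma/t^\Z\Gamma_N}\ \sum_{r\in\Z}\int_N f(x^{-1}\gamma t^rny)\,dn .$$
By the Iwasawa decomposition, $x^{-1}\gamma\in Km_1N$ and $y\in Nm_2K$ for some $m_1,m_2\in M$. As $t$ is central in $M$ and $\Delta(t)=1$, the last integral equals $\Delta(m_2m_1^{-1})^{1/2}f_M(t^rm_1m_2)$. So every sum over $r$ vanishes by \eqref{eq:telescope}. For $y_p=1$ the left side is the classical constant term over $N(\Z)\backslash N(\R)$, and thus $\mathcal K$ is cuspidal.
\end{proof}

We call $x\in\SL_3(\R)$ \emph{generic} if no $\gamma\ne1$ in $\Gamma$ has $x^{-1}\gamma_\infty x\in\SO(3)$. Each of the countably many $\gamma\ne1$ fixes only a null subset of $\SL_3(\R)/\SO(3)$, so almost every $x$ is generic. We regard $x$ as the element $(x,1)$ of $G$.

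\section{Proof of Theorem \ref{thm:lower}}

Let $\mathcal A$ be the algebra of Laurent polynomials $Q(\alpha,\beta)$ that are symmetric in $\alpha$ and symmetric in $\beta$. On $\mathsf D/W\times\mathsf D/W$ it separates points, and it is closed under complex conjugation because $\bar\alpha\in W\alpha^{-1}$ on $\mathsf D$. Fix $0<\eta<1$. By the Stone-Weierstrass theorem there is $Q\in\mathcal A$ with
\begin{equation}\label{eq:Q}
\frac{(1-\eta)\phi(\alpha)}{|R(\alpha,\beta)|^2+\eta}\le|Q(\alpha,\beta)|^2\le\frac{\phi(\alpha)}{|R(\alpha,\beta)|^2+\eta}\qquad(\alpha,\beta\in\mathsf D).
\end{equation}
Define $f_T\in\mathcal H$ by $\hat f_T(\lambda,\alpha)=u_T(\lambda)\,(RQ)(\alpha,p^\lambda)$, and put $\kappa_T=f_T*f_T^*$. Fix a generic $x$. Since $|RQ|^2\le\phi$ on $\mathsf D\times\mathsf D$, the case of equality in Proposition \ref{prop:pretrace} gives
\begin{equation}\label{eq:pointwise}
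\sum_F\phi(\alpha_F)|u_T(\lambda_F)|^2|F(x)|^2\ge\sum_{\gamma\in\Gamma}\kappa_T(x^{-1}\gamma x).
\end{equation}

Multiplying a Paley-Wiener function by a monomial in $p^\lambda$ translates the underlying function on $\fa$ by a fixed vector. So for large $T$ the $\kappa_T$ are supported in one compact set, and only a fixed finite set of $\gamma$ contributes to \eqref{eq:pointwise}. By \eqref{eq:inversion} and Lemma \ref{lem:decay}, each $\gamma\ne1$ contributes $o(\|u_T\|^2)$. By \eqref{eq:inversion} and \eqref{eq:Q}, the identity contributes
$$\kappa_T(1)\ge c_\eta\|u_T\|^2,\qquad c_\eta=(1-\eta)\min_{\beta\in\mathsf T_0}\int_{\mathsf T_0}\phi(\alpha)\frac{|R(\alpha,\beta)|^2}{|R(\alpha,\beta)|^2+\eta}\,d\mu_p(\alpha).$$
Thus the left side of \eqref{eq:pointwise}, divided by $\|u_T\|^2$, is a nonnegative function on $X$ whose lower limit is at least $c_\eta$ almost everywhere. Fatou's lemma yields
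$$\liminf_{T\to\infty}\frac1{\|u_T\|^2}\sum_F\phi(\alpha_F)|u_T(\lambda_F)|^2\ge Vc_\eta .$$

For each $\beta\in\mathsf T_0$, the zeros of $R(\cdot,\beta)$ in $\mathsf T_0$ lie on the circles $\alpha_i=\beta_j$, which are $\mu_p$-null. So as $\eta$ decreases to $0$, the integral defining $c_\eta$ increases to $\int\phi\,d\mu_p$. It is continuous in $\beta$, so the convergence is uniform by Dini's theorem. Hence $c_\eta\to\int\phi\,d\mu_p$. \qed

\section{Proof of Theorem \ref{thm:upper}}

Let $\mathfrak S$ be the Siegel set of all $x=na$, where $n$ is real upper unitriangular with $|n_{12}|,|n_{13}|,|n_{23}|\le1/2$, and $a=\diag(y_1y_2,y_2,1)$ with $y_1,y_2\ge\sqrt3/2$. By reduction theory, $\mathfrak S$ maps onto $X$ with fibres of bounded size (see \cite[Sections 1 and 4]{Bor}). The invariant measure is a constant multiple of
$$dn_{12}\,dn_{13}\,dn_{23}\,\frac{dy_1\,dy_2}{(y_1y_2)^3}.$$
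Choose a measurable fundamental domain $\mathcal F\subset\mathfrak S$, and let $\mathcal F_Z$ be its part where $y_1,y_2\le Z$.

We need two lemmas. The first is the usual Poincar\'e inequality in the cusp, as in \cite{LP}. The second counts matrices entry by entry, as is common in the sup-norm problem (compare \cite{BHM}). The point is to save a factor $\delta$ in the corner entry.

\begin{lemma}\label{lem:cusp}
For $Z\ge1$, we have $\int_{\mathcal F_Z}|F|^2=1-\mathcal O\bigl((1+|\lambda_F|^2)Z^{-2}\bigr)$.
\end{lemma}

\begin{proof}
By cuspidality, $F$ has mean zero on the square $|n_{12}|,|n_{13}|\le1/2$ when the other coordinates are fixed. The same holds for the square $|n_{23}|,|n_{13}|\le1/2$. The invariant length of $\partial/\partial n_{ij}$ is at most a constant times the norm of $a^{-1}n^{-1}E_{ij}a$, where $E_{ij}$ is the matrix unit. So on $\mathfrak S$ the two coordinate vectors of the first square have length $\mathcal O(1/y_1)$, and those of the second have length $\mathcal O(1/y_2)$. The Poincar\'e inequality on the $i$-th square gives
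$$\int_{\mathfrak S\cap\{y_i>Z\}}|F|^2\ll Z^{-2}\int_{\mathfrak S}|\nabla F|^2\ll Z^{-2}\int_X|\nabla F|^2\qquad(i=1,2).$$
The last integral is the Laplace eigenvalue of $F$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\mathcal N_\delta(x)=\#\{\gamma\in\SL_3(\Z):x^{-1}\gamma x\in\mathcal B_{2\delta}\}$. There is a constant $C\ge2$ such that
$$\mathcal N_\delta(x)\le Cy_1y_2+C\delta(y_1y_2)^2\qquad(x\in\mathfrak S,\ 0<\delta\le1).$$
\end{lemma}

\begin{proof}
Let $g=x^{-1}\gamma x=k_1e^Hk_2$ with $|H|\le2\delta$. Both $g$ and $g^{-1}$ are bounded. From $\gamma=n(aga^{-1})n^{-1}$ and $a_1\gg a_2\gg a_3$ we get $\gamma_{ij}\ll a_i/a_j$. Thus the eight entries of $\gamma$ other than $\gamma_{13}$ can be chosen in $\mathcal O(y_1y_2)$ ways.

Since $g-(g^{-1})^{\top}=k_1(e^H-e^{-H})k_2$, we have $g_{13}=(g^{-1})_{31}+\mathcal O(\delta)$. Now $(g^{-1})_{31}=y_1y_2(\gamma^{-1})_{31}$ is bounded and is an integer multiple of $y_1y_2$, so it vanishes unless $y_1y_2\ll1$. In either case $y_1y_2\,g_{13}\ll1+\delta y_1y_2$. But $y_1y_2\,g_{13}=(n^{-1}\gamma n)_{13}$ is $\gamma_{13}$ plus a quantity determined by $n$ and the other eight entries. This leaves $\mathcal O(1+\delta y_1y_2)$ choices for $\gamma_{13}$.
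\end{proof}

Now let $u\in\PW_\delta$. The function $f_u*f_u^*$ is supported in $\mathcal B_{2\delta}\times\PGL_3(\Z_p)$, and it is bounded by $\|u\|^2$ by \eqref{eq:inversion}. Proposition \ref{prop:pretrace} therefore gives
$$\sum_{|\lambda_F|\le Y}|u(\lambda_F)|^2|F(x)|^2\le\|u\|^2\,\mathcal N_\delta(x).$$
We integrate this over $\mathcal F_Z$ with $Z=Y^2$. By Lemma \ref{lem:cusp}, each $|F|^2$ on the left has integral $1-\mathcal O(Y^{-2})$. By Lemma \ref{lem:count},
$$\int_{\mathcal F_Z}\mathcal N_\delta(x)\,dx\le V(\delta)+\mathcal O(\delta\log^2Y),\qquad V(\delta):=\int_{\mathcal F}\min\bigl(\mathcal N_\delta(x),\,Cy_1y_2\bigr)\,dx .$$
The function $Cy_1y_2$ is integrable on $\mathfrak S$ and is at least $1$ there. For generic $x$ we have $\mathcal N_\delta(x)=1$ once $\delta$ is small, by discreteness. So $V(\delta)$ is bounded, and it tends to $V$ as $\delta\to0$ by dominated convergence. \qed

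\begin{thebibliography}{BHM20}

\bibitem[BBR14]{BBR} V. Blomer, J. Buttcane and N. Raulf. A Sato-Tate law for $\GL(3)$. \emph{Comment. Math. Helv.} 89 (2014), 895--919.

\bibitem[BHM20]{BHM} V. Blomer, G. Harcos and P. Maga. Analytic properties of spherical cusp forms on $\GL(n)$. \emph{J. Anal. Math.} 140 (2020), 483--510.

\bibitem[BP16]{BP} V. Blomer and A. Pohl. The sup-norm problem on the Siegel modular space of rank two. \emph{Amer. J. Math.} 138 (2016), 999--1027.

\bibitem[Bor69]{Bor} A. Borel. \emph{Introduction aux groupes arithm\'etiques}. Hermann, 1969.

\bibitem[BZ20]{BZ} J. Buttcane and F. Zhou. Plancherel distribution of Satake parameters of Maass cusp forms on $\GL_3$. \emph{Int. Math. Res. Not.} (2020). arXiv:1611.01253.

\bibitem[Car79]{Car} P. Cartier. Representations of $p$-adic groups: a survey. \emph{Proc. Sympos. Pure Math.} 33, part 1 (1979), 111--155.

\bibitem[CDF97]{CDF} J. B. Conrey, W. Duke and D. W. Farmer. The distribution of the eigenvalues of Hecke operators. \emph{Acta Arith.} 78 (1997), 405--409.

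\bibitem[Don82]{Don} H. Donnelly. On the cuspidal spectrum for finite volume symmetric spaces. \emph{J. Differential Geom.} 17 (1982), 239--253.

\bibitem[DKV83]{DKV} J. J. Duistermaat, J. A. C. Kolk and V. S. Varadarajan. Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups. \emph{Compositio Math.} 49 (1983), 309--398.

\bibitem[FL21]{FL} T. Finis and E. Lapid. On the remainder term of the Weyl law for congruence subgroups of Chevalley groups. \emph{Duke Math. J.} 170 (2021). arXiv:1908.06626.

\bibitem[FM21]{FM} T. Finis and J. Matz. On the asymptotics of Hecke operators for reductive groups. \emph{Math. Ann.} 380 (2021). arXiv:1905.09078.

\bibitem[GV88]{GV} R. Gangolli and V. S. Varadarajan. \emph{Harmonic analysis of spherical functions on real reductive groups}. Springer, 1988.

\bibitem[Hel84]{Hel} S. Helgason. \emph{Groups and geometric analysis}. Academic Press, 1984.

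\bibitem[LP76]{LP} P. D. Lax and R. S. Phillips. \emph{Scattering theory for automorphic functions}. Princeton University Press, 1976.

\bibitem[LV07]{LV} E. Lindenstrauss and A. Venkatesh. Existence and Weyl's law for spherical cusp forms. \emph{Geom. Funct. Anal.} 17 (2007), 220--251.

\bibitem[Mac71]{Mac} I. G. Macdonald. \emph{Spherical functions on a group of $p$-adic type}. Ramanujan Institute, Madras, 1971.

\bibitem[MT21]{MT} J. Matz and N. Templier. Sato-Tate equidistribution for families of Hecke-Maass forms on $\SL(n,\R)/\SO(n)$. \emph{Algebra Number Theory} 15 (2021). arXiv:1505.07285.

\bibitem[Mil01]{Mil} S. D. Miller. On the existence and temperedness of cusp forms for $\SL_3(\Z)$. \emph{J. Reine Angew. Math.} 533 (2001), 127--169.

\bibitem[RW20]{RW} P. Ramacher and S. Wakatsuki. Asymptotics for Hecke eigenvalues of automorphic forms on compact arithmetic quotients. arXiv:2002.03263.

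\bibitem[Sar87]{Sar} P. Sarnak. Statistical properties of eigenvalues of the Hecke operators. In \emph{Analytic number theory and Diophantine problems}, Birkh\"auser, 1987, 321--331.

\bibitem[Ser97]{Ser} J.-P. Serre. R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$. \emph{J. Amer. Math. Soc.} 10 (1997), 75--102.

\bibitem[Zho14]{Zho} F. Zhou. Weighted Sato-Tate vertical distribution of the Satake parameter of Maass forms on $\PGL(N)$. \emph{Ramanujan J.} 35 (2014). arXiv:1303.0889.

\end{thebibliography}

\end{document}
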